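\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Sig}{\mathcal{S}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\tr}{tr}

\title{\textsc{A short proof of the universal scaling limit\\
of unitary path developments}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cass and Turner showed that the expected normalised trace of the unitary
development of a path, with $N\times N$ Wigner matrices as vector fields,
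converges as $N\to\infty$ to the unique solution of a quadratic functional
equation. We give a short, self-contained proof. Deleting one row and one column
produces an exact identity which already has the shape of the equation, and a
variance computation and a Gr\"onwall estimate complete the argument. No
signature expansion, free probability or combinatorics is used. The proof needs
only four moments, makes no assumption on operator norms, and gives uniform
convergence in $L^2$ at rate $N^{-1/2}$. The same identity recovers the signature
kernel as the limit of general linear developments.
\end{abstract}

\section{Introduction}

A continuous path $\gamma$ of bounded variation in $\R^d$ can be represented by
its signature, or by its development into a matrix Lie group. Given Hermitian
$N\times N$ matrices $A_1,\dots,A_d$, the unitary development is the solution to
\begin{equation}\label{eq:dev}
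\mathrm{d}_tZ^N(s,t)=\frac{i}{\sqrt N}\sum_{j=1}^dZ^N(s,t)A_j\dif\gamma^j_t,
\qquad Z^N(s,s)=I_N.
\end{equation}
Chevyrev and Lyons \cite{CL} used such developments to define a characteristic
function for measures on path space. Lou, Li and Ni \cite{LLN} obtained a
distance between these measures by choosing the matrices at random. The cost of
computing this distance grows with $N$, which makes it natural to ask for its
large $N$ limit.

The main result of Cass and Turner \cite[Theorem 3.10 and Lemma 3.11]{CT} answers
this question. For a general class of Wigner matrices, $\frac1N\Ex[\tr Z^N(s,t)]$
converges to a limit $K_\gamma(s,t)$, the Schwinger--Dyson kernel, which is the
unique solution of
\begin{equation}\label{eq:SD}
K(s,t)=1-\int_s^t\int_s^rK(s,u)K(u,r)\,
\langle\mathrm{d}\gamma_u,\mathrm{d}\gamma_r\rangle .
\end{equation}
Their proof expands $Z^N$ against the signature, and exchanges the limit with the
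series by means of a sub-Gaussian assumption on operator norms. Each term is
evaluated by the asymptotic freeness theorem for Wigner matrices
\cite[Theorem 5.4.2]{AGZ}, itself proved by enumerating graphs. The series is
then resummed using the Schwinger--Dyson equations. Uniqueness takes a second
expansion, indexed by generations of Dyck words.

Later work has kept the series as its link with random matrices. Crew et al.\
\cite{QPS} treat perturbations of the Gaussian potential. Aniceto, Cass and Crew
\cite{ACC} derive \eqref{eq:SD} from the limiting GUE moments through a
non-commutative Laplace transform, referring to \cite{CT} for the exchange of
limits and for uniqueness. Cass, Crisan, Iannucci and Turner \cite{CCIT} prove
well-posedness of the equation for rough paths. The equation also has an older
history. For smooth $\gamma$ it is, up to a sign, the Kraichnan equation, whose
connection with large random matrices and semicircular processes is explained by
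Frisch and Bourret \cite{FB} and by Guionnet and Mazza \cite{GM}.

Our proof does not expand $Z^N$. Let $z$ be a diagonal entry of $Z^N$, and let $W$
be the development obtained after deleting the corresponding row $b$ and column
$c$ from the coefficients. Apart from a small diagonal term, $z(s,t)-1$ is exactly
the double integral of $z(s,u)\,b_uW(u,r)c_r$. Since $W$ is independent of $b$ and
$c$, the quadratic form $bWc$ is close to a multiple of $\frac1N\tr W$, and hence
of $\frac1N\tr Z^N$. Averaging over the diagonal shows that $\frac1N\tr Z^N$ nearly
solves \eqref{eq:SD}. A single stability estimate then gives existence,
uniqueness and convergence together.

The ingredients are classical. The strategy is that of the Schur complement proof
of the semicircle law, which goes back to Pastur \cite{Pa}; see
\cite[Section 2.3]{BS}. In physics it is known as the cavity method. The
time-dependent form of the Schur complement is the Nakajima--Zwanzig identity
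\cite{Na,Zw}, and deletion of indices in ordered exponentials also underlies
\cite{GLTJ}. For a single matrix, Lytova and Pastur \cite{LP} derive integral
equations for the trace of $\ee^{itA}$ from Duhamel's formula and integration by
parts. Our contribution is to apply the deletion argument to \eqref{eq:dev}, where
it replaces every step of the proof described above.

\subsection{Outline}
In Section~\ref{sec:unitary} we state the main result, Theorem~\ref{thm:main},
and prove it from three elementary lemmas. The remainder of the paper is not
needed for this proof. Corollary~\ref{cor:series} recovers the expression for
$K_\gamma$ in terms of semicircular variables, and Section~\ref{sec:GL} applies
the same lemmas to the general linear limit of \cite{CT}.

\subsection{Paths and Developments}\label{sec:prelim}
Let $\XX$ be the space of continuous paths of bounded variation from $[0,T]$ to
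$\R^d$, and let $\Delta=\{(s,t):0\le s\le t\le T\}$. For $\gamma\in\XX$, write
$\ell_t$ for the length of $\gamma$ on $[0,t]$ and $L=\ell_T$. The function $\ell$
is continuous, and $\mathrm{d}\gamma_t=v_t\dif\ell_t$ for a Borel function $v$
whose values are unit vectors. In particular,
$\langle\mathrm{d}\gamma_u,\mathrm{d}\gamma_r\rangle
=\langle v_u,v_r\rangle\dif\ell_u\dif\ell_r$.

The \emph{development} of a bounded Borel function $H:[0,T]\to\MM_N(\C)$ is the
solution to
\[
\mathrm{d}_tZ(s,t)=Z(s,t)H_t\dif\ell_t,\qquad Z(s,s)=I_N .
\]
We use only the basic facts about linear equations. The function $Z$ is
continuous on $\Delta$ and satisfies $\mathrm{d}_sZ(s,t)=-H_sZ(s,t)\dif\ell_s$.
It obeys $\|Z\|_{\mathrm{op}}\le\exp(L\sup_t\|H_t\|_{\mathrm{op}})$, and it is
unitary if $H$ is anti-Hermitian. Throughout, $\tr$ is the unnormalised trace,
$|\cdot|$ the Euclidean norm, $\|\cdot\|_\infty$ the supremum over $\Delta$, and
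$\|\cdot\|_2$ the $L^2$ norm of a random variable.

\section{The Universal Limit of Unitary Developments}\label{sec:unitary}

\begin{theorem}\label{thm:main}
Let $\mu\ge1$. For each $N$, let $A_1,\dots,A_d$ be random Hermitian $N\times N$
matrices for which the vectors $(A_j(p,q))_{j=1}^d$, $p\le q$, are independent
and centred. Assume that
\begin{align}
\Ex\big[A_j(p,q)\overline{A_k(p,q)}\big]&=\delta_{jk}
&&\text{for }p\ne q,\label{eq:cov}\\
\Ex\Big|\sum_{j=1}^dv^jA_j(p,q)\Big|^4&\le\mu^4
&&\text{for all $p,q$ and all unit vectors }v\in\R^d.\label{eq:mom}
\end{align}
Let $\gamma\in\XX$ have length $L$, let $Z^N$ solve \eqref{eq:dev}, and set
$K^N=\frac1N\tr Z^N$. Then \eqref{eq:SD} has exactly one bounded Borel solution
$K_\gamma$ on $\Delta$. This solution is real and continuous, and
\begin{equation}\label{eq:rate}
\Ex\big[\|K^N-K_\gamma\|_\infty^2\big]^{1/2}
\le\frac{2\mu^2L(1+L)^2\ee^{2L}}{\sqrt N}.
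\end{equation}
In particular, $\frac1N\Ex[\tr Z^N(s,t)]\to K_\gamma(s,t)$ for every
$(s,t)\in\Delta$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.10 and Lemma 3.11]{CT}, where the solutions
considered are likewise bounded. All moments of the entries are assumed there to
be uniformly bounded. If $c_4$ bounds the fourth moments, then \eqref{eq:mom}
holds with $\mu^4=d^2c_4$. The higher moments and the assumption on operator
norms are not needed.
\end{remark}

\begin{remark}
In \cite{CT} the entries are described as uncorrelated, and are used as in
\eqref{eq:cov}, but the condition for $j\ne k$ is printed without the complex
conjugate. This makes no difference for real entries. For complex entries the
conjugate cannot be omitted. Indeed, let $A_1$ be a GUE matrix, let $A_2$ be $A_1$
with its diagonal resampled, and let $\gamma_t=(t,-t)$. Then
$\Ex[A_1(p,q)A_2(p,q)]=0$ for all $p,q$, but
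$\Ex[K^N(s,t)]=\ee^{-(t-s)^2/N}\to1$, and the constant $1$ does not solve
\eqref{eq:SD}.
\end{remark}

The proof rests on an identity for developments, a variance bound and a
stability estimate. Only the second of these involves probability.

\subsection{Deleting a Row and a Column}
Let $Z$ be the development of $H$. Fix an index $m$, let $e_m$ be the
corresponding basis vector, and put $Q=I_N-e_me_m^*$. Define
\[
z(s,t)=e_m^*Z(s,t)e_m,\qquad b_t=e_m^*H_tQ,\qquad c_t=QH_te_m .
\]
Thus $b_t$ and $c_t$ are row $m$ and column $m$ of $H_t$, with the diagonal entry
replaced by zero. Let $W$ be $Q$ times the development of $QHQ$. In other words,
$W$ is the development of the minor of $H$ obtained by deleting row and column
$m$, padded with zeros. Note that $W=QWQ$ and $W(t,t)=Q$.

\begin{lemma}\label{lem:delete}
For all $s\le r$ and $s\le t$,
\begin{align}
Z(s,r)Q&=W(s,r)+\int_s^rZ(s,u)e_m\,b_uW(u,r)\dif\ell_u,\label{eq:duhamel}\\
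z(s,t)&=1+\int_s^tz(s,r)H_r(m,m)\dif\ell_r
+\int_s^t\int_s^rz(s,u)\,b_uW(u,r)c_r\dif\ell_u\dif\ell_r.\label{eq:schur}
\end{align}
\end{lemma}

\begin{proof}
By the product rule and $W=QW$,
\[
\mathrm{d}_u\big[Z(s,u)W(u,r)\big]=Z(s,u)(H_u-QH_uQ)W(u,r)\dif\ell_u
=Z(s,u)e_m\,b_uW(u,r)\dif\ell_u .
\]
Integrating over $[s,r]$ gives \eqref{eq:duhamel}. Since $e_m^*W=0$, row $m$ of
\eqref{eq:duhamel} reads
\begin{equation}\label{eq:row}
e_m^*Z(s,r)Q=\int_s^rz(s,u)\,b_uW(u,r)\dif\ell_u .
\end{equation}
As $H_re_m=H_r(m,m)e_m+Qc_r$, we have
$\mathrm{d}_rz(s,r)=\big(z(s,r)H_r(m,m)+e_m^*Z(s,r)Qc_r\big)\dif\ell_r$.
Substituting \eqref{eq:row} and integrating gives \eqref{eq:schur}.
\end{proof}

\subsection{Quadratic Forms}
The next bound is standard; compare \cite[Lemma B.26]{BS}.

\begin{lemma}\label{lem:quad}
Let $(x_p,y_p)$ be finitely many independent centred random vectors in $\C^2$,
with $\Ex[x_py_p]=\theta$ and $\Ex|x_p|^4,\Ex|y_p|^4\le\alpha^4$. If $B$ is a
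random matrix independent of this family, then
\[
\Ex\Big|\sum_{p,q}x_pB(p,q)y_q-\theta\tr B\Big|^2
\le2\alpha^4\,\Ex\sum_{p,q}|B(p,q)|^2 .
\]
\end{lemma}

\begin{proof}
By conditioning we may take $B$ to be deterministic. The quantity to be estimated
is $\sum_{p,q}B(p,q)\xi_{pq}$, where $\xi_{pq}=x_py_q-\theta\delta_{pq}$
satisfies $\Ex|\xi_{pq}|^2\le\alpha^4$. Integrating $\xi_{pq}$ over either one of
the vectors indexed by $p$ and $q$ gives zero. Hence $\xi_{pq}$ and $\xi_{p'q'}$
are orthogonal in $L^2$ unless $\{p,q\}=\{p',q'\}$. The sum therefore splits into
orthogonal groups of at most two terms, and $|a+b|^2\le2|a|^2+2|b|^2$ gives the
result.
\end{proof}

\subsection{Stability of the Functional Equation}
Write \eqref{eq:SD} as $K=\Phi K$, where $\Phi K$ denotes its right-hand side. The
following is a Gr\"onwall estimate, proved with Bielecki's exponential weight
\cite{Bi}.

\begin{lemma}\label{lem:stable}
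Let $f,g:\Delta\to\C$ be Borel functions bounded in modulus by $\beta>0$. Then
\[
\|f-g\|_\infty\le2\ee^{2\sqrt\beta L}
\big(\|f-\Phi f\|_\infty+\|g-\Phi g\|_\infty\big).
\]
\end{lemma}

\begin{proof}
Let $\varepsilon$ be the sum in brackets, let $\lambda=2\sqrt\beta$, and set
$D=\sup_\Delta\ee^{-\lambda(\ell_t-\ell_s)}|f(s,t)-g(s,t)|<\infty$. Then
\[
|\Phi f(s,t)-\Phi g(s,t)|
\le\beta D\int_s^t\int_s^r
\big(\ee^{\lambda(\ell_u-\ell_s)}+\ee^{\lambda(\ell_r-\ell_u)}\big)
\dif\ell_u\dif\ell_r
\le\frac{2\beta D}{\lambda^2}\,\ee^{\lambda(\ell_t-\ell_s)} .
\]
Hence $D\le\varepsilon+D/2$, and so
$\|f-g\|_\infty\le\ee^{\lambda L}D\le2\ee^{\lambda L}\varepsilon$.
\end{proof}

\subsection{Passing to the Limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The matrix $Z=Z^N$ is the development of $H_t=iN^{-1/2}\sum_jv_t^jA_j$. This is
anti-Hermitian, so $Z$, $W$, $z$ and $K^N$ all have norm at most $1$. We first show
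that $K^N$ nearly solves \eqref{eq:SD}.

Fix $m$. By \eqref{eq:cov},
\[
\Ex[b_u(p)c_r(p)]=-\tfrac1N\langle v_u,v_r\rangle\quad(p\neq m),
\qquad\Ex|b_u|^2\le1 .
\]
The pairs $(b_u(p),c_r(p))$, $p\ne m$, are independent of one another and of $W$.
Lemma~\ref{lem:quad}, with $\alpha=\mu/\sqrt N$ and $\sum_{p,q}|W(p,q)|^2\le N$,
gives
\[
\big\|b_uW(u,r)c_r+\langle v_u,v_r\rangle\tfrac1N\tr W(u,r)\big\|_2
\le\sqrt2\,\mu^2N^{-1/2}.
\]
Taking the trace in \eqref{eq:duhamel}, and using $\tr(ZQ)=\tr Z-z$, we get
$|\tr Z-\tr W|\le1+\int_0^T|b_u|\dif\ell_u$. The right-hand side has $L^2$ norm at
most $1+L$. Therefore
\[
R_m(u,r):=b_uW(u,r)c_r+\langle v_u,v_r\rangle K^N(u,r)
\quad\text{satisfies}\quad\|R_m(u,r)\|_2\le(3+L)\mu^2N^{-1/2}.
\]
Substitute $b_uW(u,r)c_r=R_m(u,r)-\langle v_u,v_r\rangle K^N(u,r)$ into
\eqref{eq:schur} and average over $m$. The average of $z$ is $K^N$, and
$|z|\le1$, so
\[
\|K^N-\Phi K^N\|_\infty\le\eta_N:=\frac1N\sum_{m=1}^N
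\Big(\int_0^T|H_r(m,m)|\dif\ell_r
+\int_0^T\int_0^r|R_m(u,r)|\dif\ell_u\dif\ell_r\Big).
\]
Since $\|H_r(m,m)\|_2\le\mu N^{-1/2}$, Minkowski's inequality yields
\begin{equation}\label{eq:eta}
\|\eta_N\|_2\le\big(L+\tfrac12L^2(3+L)\big)\mu^2N^{-1/2}
\le L(1+L)^2\mu^2N^{-1/2}.
\end{equation}

For each $N$, choose an outcome at which $\eta_N\le\|\eta_N\|_2$, and let $f_N$ be
the corresponding realisation of $K^N$. These functions are continuous and
bounded by $1$, and $\|f_N-\Phi f_N\|_\infty\to0$. By Lemma~\ref{lem:stable} they
form a Cauchy sequence in the uniform norm. Their limit $K_\gamma$ is continuous,
is bounded by $1$, and satisfies $K_\gamma=\Phi K_\gamma$. By the same lemma, any
bounded Borel solution equals $K_\gamma$. This applies to the complex conjugate of
$K_\gamma$, so $K_\gamma$ is real. Finally, the lemma gives
$\|K^N-K_\gamma\|_\infty\le2\ee^{2L}\eta_N$ at every outcome, and \eqref{eq:rate}
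follows from \eqref{eq:eta}.
\end{proof}

The series from which \cite{CT} starts can now be read off from uniqueness, by
the calculation used there. For a word $\bm I=i_1\dots i_n$ in the letters
$1,\dots,d$, let
\[
\Sig^{\bm I}_{s,t}(\gamma)=\int_{s<t_1<\dots<t_n<t}
\mathrm{d}\gamma^{i_1}_{t_1}\cdots\mathrm{d}\gamma^{i_n}_{t_n}.
\]
Let $\varphi(\bm I)$ be the number of non-crossing pairings of $\{1,\dots,n\}$ in
which paired positions carry equal letters. Both quantities equal $1$ for the
empty word. The numbers $\varphi(\bm I)$ are the mixed moments of $d$ free
standard semicircular variables \cite[Lecture 8]{NS}.

\begin{corollary}\label{cor:series}
We have
$K_\gamma(s,t)=\sum_{\bm I}i^{|\bm I|}\varphi(\bm I)\Sig^{\bm I}_{s,t}(\gamma)$.
\end{corollary}

\begin{proof}
A non-crossing pairing is determined by its set of left endpoints, so
$\varphi(\bm I)\le2^{|\bm I|}$. Also
$\sum_{|\bm I|=n}|\Sig^{\bm I}_{s,t}(\gamma)|\le(\sqrt dL)^n/n!$. The series thus
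converges absolutely and uniformly to a continuous function $F$. Sorting pairings
by the partner of the last position, and using Fubini's theorem, we have
\[
\varphi(\bm Ij)=\sum_{\bm I=\bm Jj\bm J'}\varphi(\bm J)\varphi(\bm J'),\qquad
\Sig^{\bm Jj\bm J'j}_{s,t}(\gamma)=\int_s^t\int_s^r
\Sig^{\bm J}_{s,u}(\gamma)\Sig^{\bm J'}_{u,r}(\gamma)
\dif\gamma^j_u\dif\gamma^j_r .
\]
Summing over $\bm J$, $\bm J'$ and $j$ gives $F=\Phi F$, and so $F=K_\gamma$.
\end{proof}

\section{The Signature Kernel by the Same Method}\label{sec:GL}

We now drop the Hermitian symmetry. The following limit was obtained for Gaussian
matrices by Mu\c{c}a Cirone, Lemercier and Salvi \cite{MLS}, and for general
entries in \cite[Theorems 2.1 and 2.5]{CT}. The sub-Gaussian norm assumption of
\cite{CT} implies the exponential moment condition below.

\begin{theorem}\label{thm:GL}
For each $N$, let $A_1,\dots,A_d$ be random matrices in $\MM_N(\C)$ for which the
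vectors $(A_j(p,q))_{j=1}^d$, $1\le p,q\le N$, are independent, centred, and
satisfy \eqref{eq:cov} and \eqref{eq:mom}. Assume that
$\rho_N=N^{-1/2}\sum_j\|A_j\|_{\mathrm{op}}$ satisfies
$\sup_N\Ex[\ee^{a\rho_N}]<\infty$ for all $a>0$. For $\gamma\in\XX$, let
$Z_\gamma$ be the development of $H_t=N^{-1/2}\sum_jv^j_tA_j$. Then for all
$\gamma,\sigma\in\XX$ and $s,t\in[0,T]$,
\[
\frac1N\tr\big(Z_\gamma(0,s)^*Z_\sigma(0,t)\big)\xrightarrow{L^2}
\sum_{\bm I}\Sig^{\bm I}_{0,s}(\gamma)\Sig^{\bm I}_{0,t}(\sigma).
\]
\end{theorem}

\begin{proof}
Unprimed objects refer to $\gamma$ and primed ones to $\sigma$. Fix $s$ and $t$,
and for $x\le s$ and $y\le t$ set
\[
G^N(x,y)=\tfrac1N\tr\big(Z'(y,t)Z(x,s)^*\big),\qquad
G(x,y)=\sum_{\bm I}\Sig^{\bm I}_{x,s}(\gamma)\Sig^{\bm I}_{y,t}(\sigma).
\]
Constants $C$ do not depend on $N$, $m$ or the time variables. Call a random
variable \emph{tame} if its modulus is at most $C\ee^{C\rho_N}$. The operator
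norms of $Z$, $W$ and $b$, and of their primed versions, are tame. Write
$X\approx Y$ if $\Ex|X-Y|\le CN^{-1/2}$. By the Cauchy--Schwarz inequality,
$\tau X\approx0$ whenever $\tau$ is tame and $\|X\|_2\le CN^{-1/2}$.

The row $b$ and the column $c$ are now independent, so Lemma~\ref{lem:quad} with
$\theta=0$ gives $\|b_uW(u,r)c_r\|_2\le CN^{-1/2}$. By \eqref{eq:schur},
$\tau z\approx\tau$ for every tame $\tau$, and likewise for $z'$.

By \eqref{eq:duhamel}, $Z-W$ is the sum of $Ze_me_m^*$ and an integral of matrices
of rank at most one, and so its trace norm is tame. The same holds for $Z'-W'$.
Hence $\tr(W'(r,t)W(u,s)^*)-NG^N(u,r)$ is tame. Applying Lemma~\ref{lem:quad} to
the pairs $(b'_r(p),\overline{b_u(p)})$, we obtain
\[
\big\|b'_rW'(r,t)W(u,s)^*b_u^*-\langle v_u,v'_r\rangle G^N(u,r)\big\|_2
\le CN^{-1/2}.
\]
Inserting $I_N=e_me_m^*+Q$ and using \eqref{eq:row} twice, the $(m,m)$ entry of
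$Z'(y,t)Z(x,s)^*$ equals
\[
z'(y,t)\overline{z(x,s)}+\int_x^s\int_y^tz'(y,r)\overline{z(x,u)}\;
b'_rW'(r,t)W(u,s)^*b_u^*\dif\ell'_r\dif\ell_u .
\]
Averaging over $m$ and using the preceding estimates gives
\[
G^N(x,y)\approx1+\int_x^s\int_y^tG^N(u,r)\,
\langle\mathrm{d}\gamma_u,\mathrm{d}\sigma_r\rangle .
\]
The function $G$ satisfies this relation with equality, because
$\Sig^{j\bm I}_{x,s}(\gamma)=\int_x^s\Sig^{\bm I}_{u,s}(\gamma)\dif\gamma^j_u$.
The finite quantity
\[
D=\sup_{x,y}\ee^{-2(\ell_s-\ell_x)-2(\ell'_t-\ell'_y)}\,\Ex|G^N(x,y)-G(x,y)|
\]
therefore satisfies $D\le CN^{-1/2}+D/4$. Thus $G^N(0,0)\to G(0,0)$ in $L^1$.
Being tame, $G^N(0,0)$ is bounded in $L^3$, so the convergence also holds in
$L^2$.
\end{proof}

\end{document}
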